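\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\eH}{e_{\mathrm H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Binding of $N$ Attractive Bosons]{The Binding Threshold of $N$ Bosons with an Arbitrary Attractive Pair Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in $\R^d$ with kinetic energy $(-\Delta)^s$, $0<s\le1$, and an arbitrary attractive pair potential. We prove that the critical coupling $g_N$ for binding satisfies
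\[
\max\Big\{\frac1{g_2},\frac{N-1}{g_{\mathrm H}}\Big\}\le\frac1{g_N}\le\frac1{g_2}+\frac{N+KN^{4/5}}{g_{\mathrm H}},
\]
where $g_{\mathrm H}$ is the critical coupling of the Hartree functional and $K$ depends only on $d$ and $s$. The same holds at every binding energy. The general bounds known previously can differ by a factor of order $N$. Ours differ by at most $2+o(1)$, and in the plane every value between them occurs asymptotically. As consequences, we characterize $N$-body form boundedness, with the correct dependence on $N$, and obtain a criterion for stability of the second kind for arbitrary sequences of attractive potentials. The proof combines an energy estimate along the free heat flow with a de Finetti theorem which needs no confinement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three particles can be bound by a force which is too weak to bind two of them. This effect, now called Borromean binding, goes back to the work of Thomas \cite{Thomas} on the triton. It is seen in halo nuclei \cite{Zhukov} and in ultracold caesium gases \cite{Kraemer}. At the other end of the scale, a condensate of attracting atoms collapses when the particle number passes a critical value, as observed in lithium \cite{Bradley}. The first phenomenon belongs to few-body physics and the second to mean-field theory. We show that, for purely attractive forces, one constant from each regime controls binding at every particle number.

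Fix $d\ge1$ and $0<s\le1$, and write $D=(-\Delta)^s$. The cases $s=1$ and $s=\frac12$ describe nonrelativistic and ultrarelativistic particles. By a \emph{potential} we mean an even measurable function $V:\R^d\to[0,\infty]$. The Hamiltonian is the quadratic form
\[
H_N=\sum_{j=1}^ND_j-\bV,\qquad \bV=\sum_{1\le i<j\le N}V_{ij},\qquad V_{ij}=V(x_i-x_j),
\]
on symmetric functions in $H^s(\R^{dN})$. The potential may depend on $N$ in any way. For $\lambda\ge0$ put
\[
h=D+\lambda,\qquad T=\sum_jh_j .
\]
Throughout, $K$ denotes a positive constant depending only on $d$ and $s$, which may change from line to line.

\begin{definition}
The $N$-body constant and the Hartree constant of $V$ are
\[
C_N(V,\lambda)=\sup_{\Psi}\frac{\la\Psi,\bV\Psi\ra}{\la\Psi,T\Psi\ra},\qquad
\CH(V,\lambda)=\sup_{\|u\|_2=1}\frac{\frac12\iint V(x-y)|u(x)|^2|u(y)|^2\,dx\,dy}{\la u,hu\ra},
\]
where $\Psi\ne0$ is symmetric, and $\Psi$ and $u$ belong to $H^s$.
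\end{definition}

Thus $1/C_N(V,\lambda)$ is the coupling $g$ at which the binding energy per particle for $gV$ passes $\lambda$. The critical couplings are $g_N=1/C_N(V,0)$ and $g_{\mathrm H}=1/\CH(V,0)$. Our problem is to determine $C_N$, uniformly in $N$ and $V$, from quantities which do not involve $N$ particles.

\begin{theorem}[Main Theorem]\label{T:main}
For every potential $V$, every $\lambda\ge0$ and every $N\ge2$,
\begin{equation}\label{E:main}
\max\{C_2,(N-1)\CH\}\le C_N\le C_2+(N+KN^{4/5})\,\CH ,
\end{equation}
where all constants are evaluated at $(V,\lambda)$.
\end{theorem}

The lower bound is elementary, and the content of the theorem is the upper bound. To restate it in terms of energies, let
\[
e_N(V)=-\frac1N\inf_{\|\Psi\|_2=1}\la\Psi,H_N\Psi\ra,\qquad
\eH(V)=-\inf_{\|u\|_2=1}\Big\{\la u,Du\ra-\frac12\iint V(x-y)|u(x)|^2|u(y)|^2\Big\}.
\]
Both lie in $[0,\infty]$. The following form is equivalent to Theorem \ref{T:main}.

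\begin{theorem}[Main Theorem, energy form]\label{T:energy}
For every potential $V$, every $N\ge2$ and every $\theta\in(0,1)$,
\[
\max\big\{e_2(V),\,\eH((N-1)V)\big\}\le e_N(V)\le
\max\Big\{e_2\Big(\frac V\theta\Big),\,\eH\Big(\frac{N+KN^{4/5}}{1-\theta}\,V\Big)\Big\}.
\]
\end{theorem}

As $N\to\infty$, nothing more can be said about $C_N$ in general from $C_2$ and $\CH$ alone.\footnote{This concerns the leading order. We do not claim that the remainder $N^{4/5}$ is optimal.}

\begin{theorem}[Optimality]\label{T:optimal}
Let $d=2$ and $s=1$. Let $a,b>0$ and $\max\{a,b\}\le c\le a+b$. There are bounded potentials $V_N$ such that
\[
C_2(V_N,1)\to a,\qquad N\CH(V_N,1)\to b,\qquad C_N(V_N,1)\to c .
\]
\end{theorem}

We record two consequences of Theorem \ref{T:main}. The first uses the Morrey norm
\[
m(V,\lambda)=\sup_{z\in\R^d}\ \sup_{r>0,\ \lambda r^{2s}\le1}r^{2s-d}\int_{B(z,r)}V .
\]

\begin{corollary}\label{C:morrey}
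We have $K^{-1}m\le\CH\le Km$, and hence, for all $N\ge2$,
\[
K^{-1}(C_2+Nm)\le C_N\le C_2+KNm .
\]
\end{corollary}

For an example, take $d=3$, $s=1$, $\lambda=0$, and let $V$ be the indicator function of the $\ell$-neighborhood of a unit circle centered at the origin. Then $m\le K\ell^2$, while a logarithmic test function gives $C_2\ge K^{-1}\ell^2\log(1/\ell)$. Therefore $g_N/g_2\to1$ as $\ell\to0$ whenever $N=o(\log(1/\ell))$, and the Borromean window closes. In contrast, $g_3/g_2\approx0.8$ for the usual monotone radial potentials \cite{Moszkowski}.

\begin{corollary}[Stability of the second kind]\label{C:stability}
Let $(V_N)$ be any sequence of potentials, and set
\[
a=\inf_{\lambda>0}\limsup_{N\to\infty}C_2(V_N,\lambda),\qquad
b=\inf_{\lambda>0}\limsup_{N\to\infty}N\CH(V_N,\lambda).
\]
If $a+b<1$, then $\limsup_Ne_N(V_N)<\infty$. Conversely, $\limsup_Ne_N(V_N)<\infty$ implies $\max\{a,b\}\le1$.
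\end{corollary}

For $N=2$, the problem is that of form boundedness of a Schr\"odinger operator. Maz'ya \cite{Mazya} solved it in terms of capacities. The work of Fefferman and Phong \cite{Fefferman} and of Kerman and Sawyer \cite{KS} describes how far one can get by testing on balls. The condition $m<\infty$ is necessary for $C_2<\infty$, but it is not sufficient in general. Corollary \ref{C:morrey} says that, in the $N$-body problem, the capacitary condition is needed only once, and all growth in $N$ is governed by the Morrey norm.

For $N\ge3$ and general $V$, the available tools have been trial states on one side and the Hall--Post inequalities \cite{HP} on the other. For $s=1$ and $\lambda=0$ they give
\begin{equation}\label{E:HP}
\max\{C_2,(N-1)\CH\}\le C_N\le\frac N2\,C_2 ;
\end{equation}
see Richard and Fleck \cite{RF} for the upper bound. Since $\CH/C_2$ can be arbitrarily small, the two sides of \eqref{E:HP} can differ by a factor of order $N$. To our knowledge, this gap has been closed only for particular classes of potentials, which fall into three groups.

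The first consists of a fixed potential with coupling of order $1/N$. Here Hartree theory was justified in great generality by Lewin, Nam, \& Rougerie \cite{LNR1}. The scale invariant potentials $|x|^{-2s}$ lead to the Chandrasekhar limit of Lieb \& Yau \cite{LY} and to the many-particle Hardy inequalities of \cite{HOLT}. For these potentials, Frank, Hoffmann-Ostenhof, Laptev, \& Solovej \cite{FHLS} proved $C_N\sim N\CH$, with a remainder which is often smaller than ours.

The second consists of the shrinking planar potentials $N^{2\beta-1}w(N^\beta x)$, in a trap. Lewin, Nam, \& Rougerie \cite{LNR2} and X.~Chen \& Holmer \cite{CH} proved stability for small $\beta$ by combining a frequency cutoff with a finite dimensional de Finetti theorem. The range of $\beta$ was enlarged in \cite{LNR3} by means of a second moment of the kinetic energy, and then by Nam \& Rougerie \cite{NR}. Junge \& Visconti \cite{JV} reached every $\beta$, and interaction ranges $e^{-N^\kappa}$ with $\kappa<1$. These works also allow potentials which change sign, which we do not. In their scalings $C_2\to0$, so that $a=0$ in Corollary \ref{C:stability}.

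The third consists of point interactions in the plane \cite{DFT}. Rajeev \cite{Rajeev} and Hammer \& Son \cite{HS} predicted that $e_N/e_2=\exp((8\pi/a_*+o(1))N)$, where $a_*$ is the best constant in
\begin{equation}\label{E:GN}
a_*\|u\|_4^4\le2\|\nabla u\|_2^2\|u\|_2^2,\qquad u\in H^1(\R^2).
\end{equation}
Frank \& Seiringer \cite{FS} recently proved this; see also Li \& Wang \cite{LW}. The paper \cite{FS} is the closest to ours. In our notation, its result corresponds to equality, to order $N$, in the upper bound of \eqref{E:main} in the zero range limit. Theorem \ref{T:main} shows that this additive law is an upper bound for every attractive potential in every dimension.

A general potential has no distinguished length scale, need not decay, and need not have a nonnegative Fourier transform. Moreover, $\CH\le1$ does not imply any bound $\bV\le KNT$, because it does not control $C_2$. Our main estimate says that such a bound does hold, with the asymptotically sharp constant, after averaging along the free heat flow.

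\begin{theorem}\label{T:flow}
Let $\lambda=1$ and $n\ge1$. Let $(U_t)_{t>0}$ be a measurable family of bounded potentials with $\CH(U_t,1)\le1$. For symmetric $\Phi\in L^2(\R^{dn})$, put $\Phi_t=e^{-tT/2}\Phi$. Then, for every $z\in\R^d$,
\begin{align}
\int_0^\infty\Big\la\Phi_t,\sum_{j=1}^nU_t(x_j-z)\Phi_t\Big\ra\,dt&\le Kn^{1/4}\|\Phi\|_2^2,\label{E:flow1}\\
\int_0^\infty\Big\la\Phi_t,\sum_{1\le i<j\le n}U_t(x_i-x_j)\Phi_t\Big\ra\,dt&\le(n+Kn^{4/5})\|\Phi\|_2^2.\label{E:flow2}
\end{align}
\end{theorem}

\subsection{Organization of the paper}

We prove Theorem \ref{T:flow} in \S\ref{S:flow}. As in \cite{LNR2,CH,LNR3}, high frequencies are controlled by the kinetic energy and low frequencies by a de Finetti theorem. Without a trap, the low frequencies span an infinite dimensional space. We therefore observe all the positions with a small Gaussian error. This costs little kinetic energy and leaves each particle with bounded relative entropy, which takes the place of the dimension.

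In \S\ref{S:main} we deduce the results stated above. We expand the Birman--Schwinger operator over pairs, in the manner of Faddeev \cite{Faddeev}. The diagonal term contributes $C_2$. The cross terms are bounded by the interaction energy of the other $N-2$ particles along their heat flow, to which Theorem \ref{T:flow} applies. For point interactions, this reduction of the four-body term is due to Frank \& Seiringer \cite[\S4]{FS}, who work in Fourier space. Lemma \ref{L:cross} is a position space version valid for all potentials. Optimality is proved in \S\ref{S:optimal}.

\section{Energy Estimates along the Free Heat Flow}\label{S:flow}

In this section $\lambda=1$, so $h\ge1$. We write $U$ for a bounded potential with $\CH(U,1)\le1$, and $\bU=\sum_{1\le i<j\le n}U_{ij}$. Operator inequalities are understood as inequalities between quadratic forms.

\subsection{Reduction to Estimates at a Fixed Time}

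We need two estimates. The first has a crude constant but is integrable at $t=0$. The second has the sharp leading term.

\begin{proposition}\label{P:crude}
For all $t>0$ and $z\in\R^d$,
\begin{align}
\sum_{j=1}^nU(x_j-z)&\le Kn^{1/4}\big(t^{-1/2}T^{1/2}+t^{1/2}T^{3/2}\big),\label{E:crude1}\\
\bU&\le Kn\big(t^{-1/2}T^{1/2}+t^{1/2}T^{3/2}\big).\label{E:crude2}
\end{align}
\end{proposition}

\begin{proposition}\label{P:sharp}
Let $n\ge2$ and $\delta=n^{-1/4}(\log n)^{1/2}$. For all $t>0$, on symmetric functions,
\[
\bU\le nT+K\delta n\,(t^{-1}+tT^2).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:flow} assuming Propositions \ref{P:crude} and \ref{P:sharp}]
Let $\|\Phi\|_2=1$. By the spectral theorem and the substitution $y=tT$, estimate \eqref{E:crude1} bounds the left side of \eqref{E:flow1} by
\[
Kn^{1/4}\int_0^\infty e^{-y}(y^{-1/2}+y^{1/2})\,dy\le Kn^{1/4}.
\]

For \eqref{E:flow2} we may assume $n\ge2$. Split $\Phi_t=\Phi_t^++\Phi_t^-$ with $\Phi_t^+=1_{\{tT\ge n^{-2}\}}\Phi_t$. Both parts are symmetric. Proposition \ref{P:sharp} gives
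\[
\int_0^\infty\la\Phi_t^+,\bU_t\Phi_t^+\ra\,dt\le\int_{n^{-2}}^\infty e^{-y}\big(n+K\delta n(y^{-1}+y)\big)dy\le n+K\delta n\log n ,
\]
and \eqref{E:crude2} gives
\[
\int_0^\infty\la\Phi_t^-,\bU_t\Phi_t^-\ra\,dt\le Kn\int_0^{n^{-2}}(y^{-1/2}+y^{1/2})\,dy\le K .
\]
Since $\bU_t\ge0$, the square roots of these integrals obey the triangle inequality. As $\delta\log n\le Kn^{-1/5}$, we obtain \eqref{E:flow2}.
\end{proof}

\subsection{Frequency Localization}

We first collect some standard facts. For a function $\rho\ge0$ put $\I(\rho)=\la\sqrt\rho,D\sqrt\rho\ra$. For any measurable family of functions $u_z$, the Hoffmann-Ostenhof inequality \cite{HO} states that
\begin{equation}\label{E:HO}
\I\Big(\int|u_z|^2\,dz\Big)\le\int\la u_z,Du_z\ra\,dz .
\end{equation}
For $s<1$ this follows from the formula $\la u,Du\ra=c_{d,s}\iint|u(x)-u(y)|^2|x-y|^{-d-2s}$ and the triangle inequality in $L^2(dz)$. In particular, $\I$ is convex and does not increase under convolution with a probability density. The assumption on $U$ means that
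\begin{equation}\label{E:hartree}
\iint U(x-y)\rho(x)\rho(y)\,dx\,dy\le2(\I(\rho)+1)
\end{equation}
for all probability densities $\rho$. By concavity and subadditivity of $y\mapsto y^s$, we also have
\begin{equation}\label{E:parallelogram}
\tfrac12\big(|p+q|^{2s}+|p-q|^{2s}\big)\le(|p|^2+|q|^2)^s\le|p|^{2s}+|q|^{2s}.
\end{equation}

The operator $e^{-tD}$ is convolution with a probability density $G_t(x)=t^{-d/2s}G_1(t^{-1/2s}x)$, where $G_1$ is continuous, positive and radially decreasing. By scaling, $\I(G_t)=\I(G_1)/t$, and this is finite.\footnote{For $s<1$, the density $G_1$ is a mixture of Gaussian heat kernels at times $\tau$, with a mixing law $\nu$ whose Laplace transform is $e^{-r^s}$. By convexity, $\I(G_1)\le K\int\tau^{-s}d\nu=K\Gamma(s)^{-1}\int_0^\infty r^{s-1}e^{-r^s}dr<\infty$.} We write
\[
U^t=U*G_t,\qquad P_k=1_{\{4^k\le h<4^{k+1}\}},\qquad P_{kl}=P_k\otimes P_l\qquad(k,l\ge0),
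\]
where $P_{kl}$ acts on the first two particles.

\begin{lemma}\label{L:basic}
For all $t>0$, we have $\CH(U^t,1)\le1$ and $\|U^t\|_\infty\le K(1+t^{-1})$. Moreover,
\begin{equation}\label{E:dyadic}
\|U(\cdot-z)^{1/2}P_k\|\le K2^k,\qquad\|U_{12}^{1/2}P_{kl}\|\le K2^{\min(k,l)}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{E:hartree} applied to $\rho*G_{t/2}$. For the second, apply \eqref{E:hartree} to $\rho=\frac12(G_{t/2}+G_{t/2}(\cdot-z))$. Its left side is at least $\frac12U^t(z)$, and $\I(\rho)\le K/t$.

By Jensen's inequality, $|e^{-tD}v|^2\le G_t*|v|^2$. Hence $\|U(\cdot-z)^{1/2}e^{-tD}\|^2\le\|U^t\|_\infty$. Take $t=4^{-k}$ and use $\|e^{tD}P_k\|\le e^4$ to get the first bound in \eqref{E:dyadic}. For the second, apply the first to the particle with the smaller index, keeping the position of the other fixed.
\end{proof}

\begin{lemma}\label{L:weights}
Let $\mu>0$ and $0<\sigma\le1$, and put $R=e^{-(\sigma/\mu)(D_1+D_2)}$. Then
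\begin{align}
U(\cdot-z)&\le K\big(\mu^{1/2}h^{1/2}+\mu^{-1/2}h^{3/2}\big),\label{E:w1}\\
U_{12}&\le K\big(\mu^{1/2}(h_1h_2)^{1/4}+\mu^{-1/2}(h_1h_2)^{3/4}\big),\label{E:w2}\\
(1-R)U_{12}(1-R)&\le K\sigma\log(2/\sigma)\,\mu^{-1}(h_1+\mu)(h_2+\mu).\label{E:w3}
\end{align}
\end{lemma}

\begin{proof}
For any positive weights $f_{kl}$, estimate \eqref{E:dyadic} and Cauchy--Schwarz give
\begin{equation}\label{E:CS}
\|U_{12}^{1/2}\Phi\|_2^2\le K\Big(\sum_{k,l}2^{\min(k,l)}\|P_{kl}\Phi\|_2\Big)^2
\le K\Big(\sum_{k,l}\frac{4^{\min(k,l)}}{f_{kl}}\Big)\sum_{k,l}f_{kl}\|P_{kl}\Phi\|_2^2 .
\end{equation}
Put $\omega(y)=y^{1/2}+y^{-1/2}$. Then $\sum_{j\in\mathbb Z}\omega(2^j/\mu)^{-1}\le K$ uniformly in $\mu$. With $f_{kl}=2^{k+l}\omega(2^{k+l}/\mu)$, the first sum on the right of \eqref{E:CS} is
\[
\sum_{k,l}2^{-|k-l|}\omega(2^{k+l}/\mu)^{-1}\le K .
\]
This proves \eqref{E:w2}. The same argument with one index and $f_k=4^k\omega(4^k/\mu)$ proves \eqref{E:w1}.

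For \eqref{E:w3}, put $y_k=4^k\sigma/\mu$. On the range of $P_{kl}$ we have $0\le1-R\le8\min(1,y_{\max(k,l)})$. We argue as in \eqref{E:CS}, with $f_{kl}=(4^k+\mu)(4^l+\mu)$. By symmetry in $k$ and $l$, it suffices to bound
\[
S=\sum_{k\ge0}\frac{\min(1,y_k)^2}{4^k+\mu}\sum_{l\le k}\frac{4^l}{4^l+\mu}.
\]
The inner sum is at most $K\log(2+4^k/\mu)\le K(\log(2/\sigma)+\log(1+y_k))$. Since $4^{-k}=\sigma/(\mu y_k)$,
\[
S\le K\frac\sigma\mu\sum_k\min(y_k,y_k^{-1})\big(\log(2/\sigma)+\log(1+y_k)\big)\le K\frac\sigma\mu\log(2/\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:crude}]
The $h_j$ commute, so
\[
\sum_jh_j^{\alpha}\le n^{1-\alpha}T^\alpha\quad(0<\alpha<1),\qquad\sum_jh_j^{3/2}\le T^{3/2}.
\]
Summing \eqref{E:w1} over the particles with $\mu=n^{-1/2}t^{-1}$ gives \eqref{E:crude1}. Summing \eqref{E:w2} over the pairs with $\mu=(nt)^{-1}$, and using $\sum_{i<j}(h_ih_j)^\alpha\le(\sum_jh_j^\alpha)^2$, gives \eqref{E:crude2}.
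\end{proof}

\subsection{A de Finetti Theorem without Confinement}

The proof of the next theorem uses two known devices. Decomposing a measure by a Gaussian observation is Eldan's stochastic localization \cite{Eldan}, in the form given by El Alaoui \& Montanari \cite{EM}. Removing correlations by conditioning on some coordinates is the pinning argument of Montanari \cite{Montanari} and Raghavendra \& Tan \cite{RT}. Its quantum version, due to Brand\~ao \& Harrow \cite{BH}, underlies \cite{NR,JV}.

\begin{theorem}\label{T:dF}
Let $n\ge2$ and $0<\varepsilon\le1$, and let $\Phi\in H^s(\R^{dn})$ be symmetric and normalized. There is a random probability density $\rho$ on $\R^d$ such that
\[
\E\,\I(\rho)\le(1+\varepsilon)\la\Phi,D_1\Phi\ra
\]
and such that, for every bounded measurable $W\ge0$ on $\R^d\times\R^d$,
\[
\la\Phi,W(x_1,x_2)\Phi\ra^{1/2}\le\Big(\Big(1+\frac2n\Big)\E\iint W\,\rho\otimes\rho\Big)^{1/2}
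+K\Big(\frac{\log(2/\varepsilon)}n\,\|W\|_\infty\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Put $J=\la\Phi,D_1\Phi\ra>0$. Let $\gamma$ be the centered Gaussian density with covariance $r^2\,\mathrm{Id}$. Its energy $\I(\gamma)$ is a constant times $r^{-2s}$, and we choose $r$ so that $\I(\gamma)=\varepsilon J$. Let $X=(X_1,\dots,X_n)$ have density $|\Phi|^2$. Let $Y_j=X_j+Z_j$, where the $Z_j$ have density $\gamma$ and are independent of each other and of $X$. For $0\le k<a\le n$, let $\rho_a^k$ be the conditional density of $X_a$ given
\[
\mathcal F_k=\sigma(Y_1,\dots,Y_n,X_1,\dots,X_k).
\]

\emph{Step 1: kinetic energy.} The density of $(X,Y)$ is $|F|^2$, where
\[
F(x,y)=\Phi(x)\prod_jg(x_j-y_j),\qquad g=\sqrt\gamma .
\]
Take the Fourier transform in $(x_a,y_a)$, and let $\varpi$ be the one-particle momentum density of $\Phi$. Since $\hat g$ is even, \eqref{E:parallelogram} gives
\[
\la F,D_{x_a}F\ra=\iint|p-q|^{2s}\varpi(p)|\hat g(q)|^2\,dp\,dq\le(1+\varepsilon)J .
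\]
Let $f(x_a,z)$ be the joint density of $X_a$ and the variables $z$ generating $\mathcal F_k$. It is a marginal of $|F|^2$. Since $\I$ is homogeneous of degree one, \eqref{E:HO} yields
\begin{equation}\label{E:cond}
\E\,\I(\rho_a^k)=\int\I(f(\cdot,z))\,dz\le(1+\varepsilon)J .
\end{equation}

\emph{Step 2: entropy.} Write $\KL$ for relative entropy, and set
\[
S_k=\E\,\KL\big(\rho_n^k\,\|\,\gamma(\cdot-Y_n)\big)\ge0,\qquad0\le k\le n-1 .
\]
For a probability density $\rho$, Jensen's inequality and the Gagliardo--Nirenberg inequality give
\[
\int\rho\log\rho\le\frac d{2s}\log\int\rho^{1+2s/d}\le\frac d{2s}\log\big(K\I(\rho)\big).
\]
Also, $-\E\log\gamma(X_n-Y_n)=\frac d2\log(2\pi er^2)$. By \eqref{E:cond}, the concavity of the logarithm and the choice of $r$,
\begin{equation}\label{E:entropy}
S_k\le\frac d{2s}\log\big(K(1+\varepsilon)Jr^{2s}\big)\le K\log(2/\varepsilon).
\end{equation}

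\emph{Step 3: pinning.} For $k\le n-2$, let $\pi^k$ be the conditional density of $(X_{k+1},X_n)$ given $\mathcal F_k$. Then
\[
S_{k+1}-S_k=\E\log\frac{\rho_n^{k+1}(X_n)}{\rho_n^k(X_n)}=\E\,\KL\big(\pi^k\,\|\,\rho_{k+1}^k\otimes\rho_n^k\big).
\]
By \eqref{E:entropy}, one of the increments with $0\le k<\lfloor n/2\rfloor$ is at most $K\log(2/\varepsilon)/n$. Fix such a $k$. Relative entropy dominates the squared $L^2$ distance between the square roots, so
\[
\E\,\Big\|\sqrt{\pi^k}-\sqrt{\rho_{k+1}^k\otimes\rho_n^k}\Big\|_2^2\le\frac{K\log(2/\varepsilon)}n .
\]
By symmetry, $\la\Phi,W(x_1,x_2)\Phi\ra=\E\iint W\pi^k$. Minkowski's inequality therefore gives
\begin{equation}\label{E:mink}
\la\Phi,W(x_1,x_2)\Phi\ra^{1/2}\le\Big(\E\iint W\,\rho_{k+1}^k\otimes\rho_n^k\Big)^{1/2}
+K\Big(\frac{\log(2/\varepsilon)}n\,\|W\|_\infty\Big)^{1/2}.
\end{equation}

\emph{Step 4: averaging.} Put $M=n-k\ge\frac n2+1$ and $\rho=M^{-1}\sum_{a>k}\rho_a^k$. The bound on $\E\,\I(\rho)$ follows from \eqref{E:cond} and convexity. Permuting the pairs $(X_a,Y_a)$ with $a>k$ preserves both their law and $\mathcal F_k$. Hence $\E\iint W\rho_a^k\otimes\rho_b^k$ has the same value for all distinct $a,b>k$. Dropping the nonnegative terms with $a=b$, we get
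\[
\E\iint W\,\rho_{k+1}^k\otimes\rho_n^k\le\frac M{M-1}\,\E\iint W\,\rho\otimes\rho .
\]
Since $M/(M-1)\le1+2/n$, the theorem follows from \eqref{E:mink}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Let $\Phi$ be symmetric, normalized and in the domain of $T$, and write $\la A\ra=\la\Phi,A\Phi\ra$. Put
\[
\mu=\frac1{nt},\qquad\sigma=n^{-1/2},\qquad
B=\mu^{-1}\big\la(h_1+\mu)(h_2+\mu)\big\ra=\mu+2\la h_1\ra+\mu^{-1}\la h_1h_2\ra .
\]
Let $R$ be as in Lemma \ref{L:weights}. The high frequency part is handled by \eqref{E:w3}:
\[
\|U_{12}^{1/2}(1-R)\Phi\|_2\le K\delta B^{1/2}.
\]

For the low frequency part, Jensen's inequality gives $\|U_{12}^{1/2}R\Phi\|_2^2\le\la W(x_1,x_2)\ra$, where $W(x,y)=U^{2\sigma/\mu}(x-y)$. By Lemma \ref{L:basic}, the potential $U^{2\sigma/\mu}$ satisfies \eqref{E:hartree}, and
\[
\|W\|_\infty\le K(1+\mu/\sigma)\le Kn^{1/2}B .
\]
Theorem \ref{T:dF} with $\varepsilon=1/n$ now yields
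\[
\|U_{12}^{1/2}R\Phi\|_2\le\big(2(1+4/n)\la h_1\ra\big)^{1/2}+K\delta B^{1/2}.
\]

Add the two estimates and square. Since $\la h_1\ra\le B$ and $1/n\le K\delta\le K$, we obtain
\[
\la U_{12}\ra\le2\la h_1\ra+K\delta B .
\]
Multiply by $\binom n2$ and use $\sum_{i<j}h_ih_j\le T^2$. This gives
\[
\la\bU\ra\le(n-1)\la T\ra+K\delta n\big(t^{-1}+\la T\ra+t\la T^2\ra\big).
\]
Finally, $2T\le t^{-1}+tT^2$.
\end{proof}

\section{Derivation of the Binding Threshold}\label{S:main}

\subsection{Proof of Theorem \ref{T:main}}

Each constant in \eqref{E:main} is the increasing limit of the corresponding constants for $\min(V,j)$ as $j\to\infty$. Its value at $\lambda=0$ is the increasing limit of its values as $\lambda\downarrow0$. After a dilation, we may therefore assume that $V$ is bounded and $\lambda=1$. We may also assume $\CH>0$, since otherwise $V=0$ almost everywhere.

Product states give $C_N\ge(N-1)\CH$. The rest of the lower bound is contained in the following elementary lemma.

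\begin{lemma}\label{L:star}
Let $\kappa$ be the best constant in the one-body inequality $V\le\kappa h$. Then $C_2=\kappa/2$, and $C_N\ge C_2$ for all $N\ge2$.
\end{lemma}

\begin{proof}
Fixing either variable gives $V_{12}\le\kappa h_1$ and $V_{12}\le\kappa h_2$. Hence
\begin{equation}\label{E:pair}
V_{12}\le\frac\kappa2(h_1+h_2),
\end{equation}
with no symmetry assumption, and so $C_2\le\kappa/2$. It remains to prove $C_N\ge\kappa/2$ for all $N\ge2$.

Let $\varphi,\chi\in H^s$ be nonnegative and normalized, and put $F=\chi(x_1)\prod_{j\ge2}\varphi(x_j-x_1)$. Under $|\hat F|^2$, the momenta $p_2,\dots,p_N$ and the total momentum are independent, with even densities $|\hat\varphi|^2$ and $|\hat\chi|^2$. Repeated use of \eqref{E:parallelogram} gives
\[
\la F,D_1F\ra\le\la\chi,D\chi\ra+(N-1)\la\varphi,D\varphi\ra .
\]
Since $N\le2(N-1)$, it follows that
\[
\la F,TF\ra\le\la\chi,D\chi\ra+2(N-1)\la\varphi,h\varphi\ra,\qquad
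\la F,\bV F\ra\ge(N-1)\int V\varphi^2 .
\]
Replace $F$ by the square root of the symmetrization of $F^2$. This preserves the potential energy and, by \eqref{E:HO}, does not increase the kinetic energy. Now dilate $\chi$ so that $\la\chi,D\chi\ra\to0$, and optimize over $\varphi$.
\end{proof}

We turn to the upper bound. Let $\Psi\in H^s$ be symmetric, and put $\xi=V_{12}^{1/2}\Psi$. By Cauchy--Schwarz,
\[
\la\Psi,\bV\Psi\ra^2\le\la\Psi,T\Psi\ra\,\la\bV\Psi,T^{-1}\bV\Psi\ra .
\]
By symmetry,
\begin{equation}\label{E:faddeev}
\la\Psi,\bV\Psi\ra=\binom N2\|\xi\|_2^2,\qquad
\la\bV\Psi,T^{-1}\bV\Psi\ra=\binom N2\sum_\beta\la V_{12}\Psi,T^{-1}V_\beta\Psi\ra,
\end{equation}
where $\beta$ runs over the unordered pairs of particles. It therefore suffices to prove
\begin{equation}\label{E:goal}
\sum_\beta\la V_{12}\Psi,T^{-1}V_\beta\Psi\ra\le\big(C_2+(N+KN^{4/5})\CH\big)\|\xi\|_2^2 .
\end{equation}

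\subsubsection{The Diagonal Term}

By \eqref{E:pair} and Lemma \ref{L:star}, $V_{12}\le C_2T$ on all of $L^2(\R^{dN})$. Equivalently, $\|V_{12}^{1/2}T^{-1}V_{12}^{1/2}\|\le C_2$. Thus
\begin{equation}\label{E:diag}
\la V_{12}\Psi,T^{-1}V_{12}\Psi\ra\le C_2\|\xi\|_2^2 .
\end{equation}
This is the only place where the two-body constant enters.

\subsubsection{The Cross Terms}

We may assume $N\ge3$. For a pair $\alpha$, put
\[
T_\alpha=\sum_{j\notin\alpha}h_j,\qquad\Phi_t^\alpha=e^{-tT_\alpha/2}V_\alpha^{1/2}\Psi .
\]

\begin{lemma}\label{L:cross}
Let $\alpha\ne\beta$ be pairs, and let $c=1+\frac12|\alpha\cap\beta|$. With $V^{ct}=V*G_{ct}$,
\[
|\la V_\alpha\Psi,e^{-tT}V_\beta\Psi\ra|\le\big\la\Phi_t^\alpha,(V^{ct})_\beta\,\Phi_t^\alpha\big\ra .
\]
\end{lemma}

\begin{proof}
Write $T=\frac12T_\alpha+Q+\frac12T_\beta$, where $Q=\sum_jc_jh_j$ and $c_j=\frac12(1_{j\in\alpha}+1_{j\in\beta})$. Since $V_\alpha$ commutes with $T_\alpha$ and $V_\beta$ commutes with $T_\beta$,
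\[
\la V_\alpha\Psi,e^{-tT}V_\beta\Psi\ra=\big\la V_\alpha^{1/2}\Phi_t^\alpha,\,e^{-tQ}\,V_\beta^{1/2}\Phi_t^\beta\big\ra .
\]
The operator $e^{-tQ}$ is convolution with the even measure $\nu=e^{-2t}\bigotimes_jG_{c_jt}$, where $G_0$ is the point mass at zero. Apply Cauchy--Schwarz with respect to $dx\,\nu(dy)$, pairing each wave function with the potential of the \emph{other} pair. The absolute value of the last display is then at most
\[
\Big(\iint|\Phi_t^\alpha(x)|^2V_\beta(x+y)\,\nu(dy)\,dx\Big)^{1/2}
\Big(\iint|\Phi_t^\beta(x+y)|^2V_\alpha(x)\,\nu(dy)\,dx\Big)^{1/2}.
\]
A permutation exchanging $\alpha$ and $\beta$ shows that the two factors are equal. Finally, $\sum_{j\in\beta}c_j=c$, so $\int V_\beta(x+y)\,\nu(dy)=e^{-2t}(V^{ct})_\beta(x)$.
\end{proof}

Put $\Phi_t=e^{-tT_{\{1,2\}}/2}\xi$. Using $T^{-1}=\int_0^\infty e^{-tT}dt$ and Lemma \ref{L:cross}, we bound the sum of the terms in \eqref{E:goal} with $\beta\ne\{1,2\}$ by
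\[
\int_0^\infty\Big\la\Phi_t,\Big[\sum_{i=1}^2\sum_{j=3}^NV^{3t/2}(x_j-x_i)+\sum_{3\le i<j\le N}V^t(x_i-x_j)\Big]\Phi_t\Big\ra\,dt .
\]
For almost every $(x_1,x_2)$, the function $\xi(x_1,x_2,\cdot)$ is symmetric in the remaining $n=N-2$ variables, and $\Phi_t(x_1,x_2,\cdot)$ is its free heat flow. By Lemma \ref{L:basic}, the potentials $V^{3t/2}/\CH$ and $V^t/\CH$ have Hartree constant at most one. Apply \eqref{E:flow1} with $z=x_1$ and $z=x_2$, apply \eqref{E:flow2}, and integrate in $(x_1,x_2)$. The cross terms are thus at most
\[
\big(Kn^{1/4}+n+Kn^{4/5}\big)\CH\|\xi\|_2^2 .
\]
Together with \eqref{E:diag}, this proves \eqref{E:goal} and Theorem \ref{T:main}.\qed

\subsection{Proof of Theorem \ref{T:energy} and the Corollaries}

\begin{proof}[Proof of Theorem \ref{T:energy}]
The constants $C_N$ and $\CH$ are homogeneous of degree one in $V$. For $\lambda\ge0$,
\begin{equation}\label{E:dictionary}
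e_N(V)\le\lambda\iff C_N(V,\lambda)\le1,\qquad\eH(V)\le\lambda\iff\CH(V,\lambda)\le1 .
\end{equation}
This identifies the lower bounds in the two theorems. Suppose that the right side in Theorem \ref{T:energy} is finite, and call it $\lambda$. Then
\[
C_2(V,\lambda)\le\theta,\qquad(N+KN^{4/5})\CH(V,\lambda)\le1-\theta .
\]
Theorem \ref{T:main} gives $C_N(V,\lambda)\le1$, that is, $e_N(V)\le\lambda$.

Conversely, suppose that $g(C_2+(N+KN^{4/5})\CH)<1$ at $(V,\lambda)$. Then the last display holds for $gV$ and some $\theta\in(0,1)$, and Theorem \ref{T:energy} gives $gC_N(V,\lambda)\le1$. Hence the two theorems are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:morrey}]
As before, we may assume that $V$ is bounded and $\lambda=1$. Let $r\le1$ and $t=r^{2s}$. Since $G_t\ge K^{-1}r^{-d}$ on $B(0,r)$, Lemma \ref{L:basic} gives
\[
r^{-d}\int_{B(z,r)}V\le KV^t(z)\le K\CH r^{-2s}.
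\]
Thus $m\le K\CH$.

For the reverse bound, tile $\R^d$ by cubes of side $r$. Since $G_1$ is bounded, radially decreasing and integrable, we get $\|V^t\|_\infty\le Km/t$ for $t\le1$. The proof of \eqref{E:dyadic} then gives $\|V_{12}^{1/2}P_{kl}\|\le Km^{1/2}2^{\min(k,l)}$. For normalized $u$, put $a_k=\|P_ku\|_2$. By Young's inequality for sequences,
\[
\|V_{12}^{1/2}u\otimes u\|_2\le Km^{1/2}\sum_{l\le k}2^{l-k}(2^ka_k)a_l\le Km^{1/2}\la u,hu\ra^{1/2}.
\]
Thus $\CH\le Km$. The bounds on $C_N$ now follow from \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stability}]
Both upper limits are nonincreasing in $\lambda$. If $a+b<1$, their sum is less than one for some $\lambda$. Then \eqref{E:main} gives $C_N(V_N,\lambda)\le1$ for large $N$, and so $e_N(V_N)\le\lambda$. The converse follows from \eqref{E:dictionary} and the lower bound in \eqref{E:main}.
\end{proof}

\subsection{Optimality of the Two Bounds}\label{S:optimal}

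Let $d=2$ and $s=1$. Fix a bounded potential $w$ supported in the unit disc with $\int w=1$, and put $w_\ell=\ell^{-2}w(\cdot/\ell)$. The product trial state in the next lemma is the finite range analogue of the one in \cite{Rajeev} and \cite[\S3]{FS}.

\begin{lemma}\label{L:planar}
Fix $\lambda>0$. Let $\ell=e^{-L}$, where $L=L_N$ and $L/\log N\to\infty$. As $N\to\infty$,
\[
C_2(w_\ell,\lambda)\sim\frac L{4\pi},\qquad\CH(w_\ell,\lambda)\to\frac1{a_*},\qquad
C_N(w_\ell,\lambda)\sim\frac L{4\pi}+\frac N{a_*}.
\]
\end{lemma}

\begin{proof}
The kernel of $h^{-1}$ is at most $\frac1{2\pi}\log_+(1/|x-y|)+O(1)$. Schur's test, with test function $w_\ell^{1/2}$, gives
\[
\kappa=\|w_\ell^{1/2}h^{-1}w_\ell^{1/2}\|\le\frac L{2\pi}+O(1).
\]
The trial function $\min(L,\log_+(1/|x|))$ gives the matching lower bound. Lemma \ref{L:star} now yields the first claim.

Young's inequality and \eqref{E:GN} give $\CH\le1/a_*$. On the other hand, by scaling,
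\begin{equation}\label{E:sup}
\sup_u\frac{\|u\|_4^4}{2\la u,hu\ra}=\frac1{a_*},
\end{equation}
where $u\ge0$ runs over normalized functions in $C_c^\infty$. Using these as trial functions proves the second claim. The upper bound in the third claim then follows from Theorem \ref{T:main}.

For the lower bound, fix $u$ as in \eqref{E:sup}, and take $V=w_\ell$ and $\Psi=u^{\otimes N}$. On symmetric functions $\|T^{-1/2}\bV^{1/2}\|^2=C_N$, so
\[
\la\bV\Psi,T^{-1}\bV\Psi\ra\le C_N\la\Psi,\bV\Psi\ra .
\]
All terms in \eqref{E:faddeev} are now nonnegative, and we drop those with $|\beta\cap\{1,2\}|=1$. Put $v=V_{12}\,u\otimes u$, $A=h_1+h_2$ and $q(t)=\la u,e^{-th}u\ra$. We obtain
\[
C_N\la u\otimes u,v\ra\ge\int_0^\infty\la v,e^{-tA}v\ra q(t)^{N-2}dt
+\binom{N-2}2\int_0^\infty\la v,e^{-tA}u\otimes u\ra^2q(t)^{N-4}dt .
\]
Here $\la u\otimes u,v\ra\to\|u\|_4^4$, and $q(t)\ge e^{-t\la u,hu\ra}$ by Jensen's inequality.

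In the first integral, keep only $N\ell^2\le t\le N^{-2}$. The heat kernel in the relative coordinate is $(8\pi t)^{-1}e^{-|z-z'|^2/8t}$, and $|z|,|z'|\le\ell$ on the support of $v$. Hence the integrand is $(1+o(1))\|u\|_4^4/(8\pi t)$, uniformly in this range. The integral is therefore at least $(1-o(1))\|u\|_4^4L/4\pi$.

In the second integral, put $t=\tau/N$. For fixed $\tau$ we have $\la v,e^{-tA}u\otimes u\ra\to\|u\|_4^4$. By Fatou's lemma, the second term is at least $(1-o(1))N\|u\|_4^8/(2\la u,hu\ra)$. Thus
\[
C_N\ge(1-o(1))\Big(\frac L{4\pi}+\frac{N\|u\|_4^4}{2\la u,hu\ra}\Big),
\]
and \eqref{E:sup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:optimal}]
Note that $0\le c-a\le b$. Set
\[
\alpha_N=\frac{a_*(c-a)}N+\frac1{N^2},\qquad L_N=\frac{4\pi a}{\alpha_N},\qquad
W_N=\alpha_Nw_{e^{-L_N}},\qquad V_N=W_N+\frac{2b}N .
\]
Lemma \ref{L:planar} shows that, for every fixed $\lambda>0$,
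\[
C_2(W_N,\lambda)\to a,\qquad N\CH(W_N,\lambda)\to c-a,\qquad C_N(W_N,\lambda)\to c .
\]
Adding the constant $2b/N$ changes $C_2(\cdot,1)$ by at most $b/N$, so $C_2(V_N,1)\to a$.

Let $\eta>c$, so that $\lambda=1-b/\eta>0$. For large $N$ we have $C_N(W_N,\lambda)\le\eta$, and hence
\[
\sum_{i<j}(V_N)_{ij}\le\eta\sum_j(D_j+\lambda)+(N-1)b\le\eta\sum_j(D_j+1).
\]
Since $V_N\ge W_N$, it follows that $C_N(V_N,1)\to c$.

In the same way, let $\eta>b$ and $\lambda=1-b/\eta$. For large $N$ we have $N\CH(W_N,\lambda)\le\eta$, which gives $N\CH(V_N,1)\le\eta$. Slowly varying trial functions give $N\CH(V_N,1)\ge b$. Hence $N\CH(V_N,1)\to b$.
\end{proof}

\end{document}
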